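# Tangle sites and a counterexample to log-concavity of ruling polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We split the lowest coefficient of the HOMFLY polynomial of a 4-ended tangle into two site polynomials and prove a glueing formula for them, analogous to Zibrowius's formula for the Alexander polynomial. We use it to disprove the conjecture of Su, Xie and Yu that ruling polynomials are log-concave. The conjecture fails for the rainbow closure of a positive braid on four strands. It also fails for positive braid knots, by an arbitrarily large factor and at arbitrarily many coefficients.

## Introduction

Let $\beta$ be a positive braid. Closing it up with nested cusps gives a Legendrian link, its rainbow closure. The normal rulings of this link are counted by a Laurent polynomial $R(\beta)$ in one variable $z$, which by a theorem of Rutherford [Rut] is the lowest coefficient of the HOMFLY polynomial, see definition 1.1. If the closure has $r$ components, we write
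$$z^{r-1}R(\beta)=c_0+c_1z^2+c_2z^4+\cdots.$$
This paper is concerned with the shape of the sequence $c_0,c_1,c_2,\dots$

### The log-concavity conjecture

For the link of a plane curve singularity, the numbers $c_h$ are the BPS invariants of the singularity [She, Mau]. Su, Xie and Yu conjecture that these form a log-concave sequence [SXY, conjecture 1.1], and they prove this for torus knots and for ADE singularities. They also extend their conjecture from singularities to ruling polynomials of Legendrian links. We state the extension only for rainbow closures, since a counterexample there also refutes any broader version.

**Conjecture 0.1** (Su–Xie–Yu). *For every positive braid, $c_h^2\ge c_{h-1}c_{h+1}$ for all $h\geq1$.*

We show that this is false.

**Theorem 0.2** (3.1). *For the positive 4-braid $\beta=\sigma_1^{21}\sigma_3^{21}\sigma_2^{28}\sigma_1^{21}\sigma_3^{21}\sigma_2$,*
$$z^2R(\beta)=1+567z^2+326375z^4+\cdots.$$
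*In particular, $c_1^2=321489<c_0c_2$.*

Neither restricting to knots nor weakening the inequality by a constant repairs the conjecture.

**Theorem 0.3** (4.3). *Let $r,j\ge1$ be integers and let $C>0$. There is a positive braid whose closure has $r$ components and satisfies*
$$c_{h-1}c_{h+1}>C\cdot c_h^2>0\qquad\text{for }h=1,3,\dots,2j-1.$$
*For $r=j=1$, ten strands suffice.*

### The site polynomials $\rho^s_T$

The term "site" is borrowed from [Zib]. There, a tangle is given one Alexander polynomial for each of finitely many sites, which record the regions along its boundary that are occupied by a Kauffman state. The polynomial of a union of two tangles is then a sum over pairs of sites that do not overlap. We describe a similar structure for $R$. A 4-ended tangle $T$ has an empty site $\circ$ and an occupied site $\bullet$, with polynomials $\rho_T^\circ$ and $\rho_T^\bullet$.

**Theorem 0.4** (1.4). *If a link diagram is the union of two interlocked tangles $T$ and $T'$, then*
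$$R(T\cup T')=\rho_T^\circ\rho_{T'}^\circ+\rho_T^\circ\rho_{T'}^\bullet+\rho_T^\bullet\rho_{T'}^\circ.$$

In section 2, we iterate this formula to compute $R$ for a family of positive braids. The counterexamples come from a twist region of moderate length placed between two tangles with much longer twists. The middle region gives a large weight to a term which contributes to $c_2$, but not to $c_0$ or $c_1$.

### What remains open

We do not settle the conjecture for singularities themselves, nor its analogue for character varieties in [SXY]. Our examples show that a proof for singularities must use more than braid positivity. They do not decide whether the sequence $c_h$ is always unimodal, or whether conjecture 0.1 holds for 3-braids.

### Similar work by other people

The two-term skein calculus behind theorem 0.4 is due to Conway and to Lickorish and Millett [LM]. The formula in section 2 can be read as the independence polynomial of a tree. In this form, it also follows from work of Lam and Speyer [LS] and of Galashin and Lam [GL] on acyclic cluster varieties and plabic links. The ADE case appears in [SXY].

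Kadrawi and Levit [KL] exhibit trees whose independence polynomials are not log-concave, a fact already noted in [SXY]. The idea of letting one central vertex control several branches is theirs. However, a tree need not be the linking graph of a positive braid. Our task is to produce the effect with positive braids, and with knots.

Gaetz [Gae] recently disproved a related conjecture of Brenti on $\widetilde R$-polynomials of symmetric groups. Positivity of the HOMFLY coefficients of positive braids is studied by Ito [Ito]. Stoimenow's log-concavity conjectures for the Alexander and Conway polynomials [Sto] are not affected by our examples, see remark 2.4.

## 1 The site polynomials $\rho_T^s$

First, we fix our conventions. The HOMFLY polynomial $P\in\mathbb Z[v^{\pm1},z^{\pm1}]$ is determined by
$$v^{-1}P(L_+)-vP(L_-)=zP(L_0)\qquad\text{and}\qquad P(\text{unknot})=1.$$
Its value on the 2-component unlink is $\delta=(v^{-1}-v)/z$. For an $r$-component link, $z^{r-1}P$ is a polynomial in $z^2$.

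**Definition 1.1.** Let $D$ be an oriented link diagram with writhe $w$ and with $s$ Seifert circles, and set $e(D)=w-s+1$. We define $R(D)\in\mathbb Z[z^{\pm1}]$ to be the coefficient of $v^{e(D)}$ in $P(D)$. For a braid word $\beta$, we write $R(\beta)$ for the value on the usual diagram of its closure.

We use two published results.

- Morton's inequality [Mor] says that $P(D)$ has no term of $v$-degree less than $e(D)$.
- Rutherford's theorem [Rut] says that the 2-graded ruling polynomial of a Legendrian link is, up to a normalising power of $z$, the coefficient of $v^{tb+1}$ in $P$.

The rainbow closure of a positive braid diagram $D$ has $tb+1=e(D)$. All its crossings have Maslov degree zero for the standard potential, so graded, 2-graded and ungraded rulings coincide. Hence $R(\beta)$ is the ruling polynomial in each of these senses.

**Observation 1.2.** Under connected sum of diagrams, $P$ is multiplicative and $e$ is additive. So by Morton's inequality, $R$ is multiplicative.

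**Definition 1.3.** Throughout, a **tangle** is an oriented 4-ended tangle diagram whose ends point alternately in and out. Seifert's algorithm turns it into two arcs and some circles.

There are two ways to close up a tangle $T$ without adding crossings. In one, the two Seifert arcs become a single circle; we call this closure $N(T)$. In the other, each arc closes up by itself; we call this closure $D(T)$. The **site polynomials** of $T$ are
$$\rho^\circ_T=z\,R(D(T))\qquad\text{and}\qquad\rho_T^\bullet=R(N(T))-\rho_T^\circ.$$

If a link diagram is the union of two tangles $T$ and $T'$, we call them **interlocked** if their four Seifert arcs form a single circle.

**Theorem 1.4** (glueing formula). *For interlocked tangles $T$ and $T'$,*
$$R(T\cup T')=\sum\rho_T^s\,\rho_{T'}^{s'},$$
*where the sum is over all pairs of sites $(s,s')\neq(\bullet,\bullet)$.*

*Proof.* Let $H$ be the crossingless tangle formed by the two Seifert arcs of $T$. Let $V$ be the other crossingless tangle with the same oriented ends. The skein relation reduces $T$ to a linear combination $xH+yV$ with $x,y\in\mathbb Z[v^{\pm1},z^{\pm1}]$, see [LM].

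Abbreviate the closures of $T$ by $N$ and $D$, and those of $T'$ by $N'$ and $D'$. Since the tangles are interlocked, $H\cup T'=N'$ and $V\cup T'=D'$. Thus
$$P(N)=x+\delta y,\qquad P(D)=\delta x+y,\qquad P(T\cup T')=xP(N')+yP(D').$$
Eliminating $x$ and $y$, we obtain
$$(\delta^2-1)P(T\cup T')=\delta\big(P(D)P(N')+P(N)P(D')\big)-P(D)P(D')-P(N)P(N').\tag{$\ast$}$$

Write $e=e(N)$ and $e'=e(N')$. Counting Seifert circles gives
$$e(D)=e-1,\qquad e(D')=e'-1,\qquad e(T\cup T')=e+e'.$$
The lowest term of $\delta$ is $v^{-1}z^{-1}$. So by Morton's inequality, the coefficients of $v^{e+e'-2}$ in $(\ast)$ give
$$z^{-2}R(T\cup T')=z^{-1}\big(R(D)R(N')+R(N)R(D')\big)-R(D)R(D').$$
After multiplying by $z^2$, this reads
$$R(T\cup T')=\rho_T^\circ(\rho_{T'}^\circ+\rho_{T'}^\bullet)+(\rho_T^\circ+\rho_T^\bullet)\rho_{T'}^\circ-\rho_T^\circ\rho_{T'}^\circ,$$
which is the claim. $\square$

## 2 Braids with two twist regions in each column

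Let $F_n$ denote the Fibonacci polynomials, defined by $F_0=0$, $F_1=1$ and $F_{n+1}=zF_n+F_{n-1}$. Induction gives
$$F_{2q}=\sum_{j\ge0}\binom{q+j}{2j+1}z^{2j+1},\qquad F_{2q+1}=\sum_{j\ge0}\binom{q+j}{2j}z^{2j},\tag{1}$$
as well as
$$F_{a+1}F_{b+1}+F_aF_b=F_{a+b+1}.\tag{2}$$

**Lemma 2.1.** *For the 2-braid $\sigma_1^n$ with $n\geq0$, we have $R(\sigma_1^n)=z^{-1}F_{n+1}$.*

*Proof.* For $n=0$ and $n=1$, the values are $z^{-1}$ and $1$, respectively. The skein relation gives $R(\sigma_1^{n+2})=zR(\sigma_1^{n+1})+R(\sigma_1^n)$. $\square$

**Definition 2.2.** Given positive integers $a_1,b_1,\dots,a_m,b_m$, consider the positive braid
$$\beta_m=\Big(\prod_{k\text{ odd}}\sigma_k^{a_k}\Big)\Big(\prod_{k\text{ even}}\sigma_k^{a_k}\Big)\Big(\prod_{k\text{ odd}}\sigma_k^{b_k}\Big)\Big(\prod_{k\text{ even}}\sigma_k^{b_k}\Big)$$
on $m+1$ strands, where $1\le k\le m$. We call $(a_k,b_k)$ its $k$th **column**, and we give this column the two **weights**
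$$w_k^\circ=F_{a_k+1}F_{b_k+1}\qquad\text{and}\qquad w_k^\bullet=F_{a_k}F_{b_k}.$$
A subset of $\{1,\dots,m\}$ is **admissible** if it contains no two consecutive integers.

**Proposition 2.3.** *With the notation above,*
$$z^mR(\beta_m)=\sum_{I\text{ admissible}}\ \prod_{k\in I}w_k^\bullet\prod_{k\notin I}w_k^\circ.$$

*Proof.* For $k\le m$, let $\beta_k$ be the braid on $k+1$ strands defined by the first $k$ columns, and put $S_k=z^kR(\beta_k)$. Then $S_0=1$, and lemma 2.1 together with (2) gives $S_1=w_1^\circ+w_1^\bullet$. It suffices to prove
$$S_m=w_m^\circ S_{m-1}+w_m^\bullet w_{m-1}^\circ S_{m-2}\qquad\text{for }m\ge2.\tag{3}$$
Indeed, the sum in the statement satisfies the same recursion, as one sees by distinguishing the cases $m\notin I$ and $m\in I$.

Up to commuting distant generators and a cyclic permutation,
$$\beta_m=A_1\,\sigma_m^{a_m}A_2\,\sigma_m^{b_m},$$
where $A_1$ and $A_2$ are words in $\sigma_1,\dots,\sigma_{m-1}$ and $A_1A_2$ is a cyclic permutation of $\beta_{m-1}$. The generator $\sigma_{m-1}$ occurs in each $A_i$ in a single block, and the two blocks have lengths $a_{m-1}$ and $b_{m-1}$.

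Draw the closure with concentric Seifert circles $C_1,\dots,C_{m+1}$, numbered from the inside. Choose a simple closed curve close to $C_m$ which runs outside $C_m$ along $A_1$ and $A_2$, and inside $C_m$ along the two powers of $\sigma_m$. It meets the diagram in four points. It divides the diagram into interlocked tangles $T$ and $T'$, where $T$ contains $A_1$ and $A_2$.

The closure $N(T')$ is the closure of the 2-braid with $a_m+b_m$ crossings. The closure $D(T')$ is the connected sum of the closed 2-braids with $a_m$ and $b_m$ crossings. By lemma 2.1, observation 1.2 and (2),
$$\rho_{T'}^\circ=z^{-1}w_m^\circ\qquad\text{and}\qquad\rho_{T'}^\bullet=z^{-1}w_m^\bullet.$$

The closure $N(T)$ is the closure of $\beta_{m-1}$. In $D(T)$, each of the two arcs of $C_m$ closes up by itself and meets only one block of $\sigma_{m-1}$. Hence $D(T)$ is the connected sum of the closure of $\beta_{m-2}$ with the closed 2-braids with $a_{m-1}$ and $b_{m-1}$ crossings. Therefore
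$$\rho_T^\circ+\rho_T^\bullet=R(\beta_{m-1})\qquad\text{and}\qquad\rho_T^\circ=z^{-1}w_{m-1}^\circ R(\beta_{m-2}).$$

Theorem 1.4 now gives
$$R(\beta_m)=z^{-1}w_m^\circ R(\beta_{m-1})+z^{-2}w_m^\bullet w_{m-1}^\circ R(\beta_{m-2}),$$
which is (3). $\square$

**Remark 2.4.** Setting $v=1$ in $(\ast)$ gives the corresponding formula for the Conway polynomial,
$$\nabla(T\cup T')=\nabla(N)\nabla(N')+\nabla(D)\nabla(D').$$
The argument above then identifies $\nabla(\beta_m)$ with the matching polynomial of a tree, taken with positive signs. By the Heilmann–Lieb theorem [HL], its zeros are purely imaginary. So the Conway polynomials of all our examples are log-concave in $z^2$.

## 3 A counterexample on four strands

For positive integers $p$ and $L$, let $\beta_{p,L}$ be the braid with the three columns
$$(2p-1,\,2p-1),\qquad(2L,\,1),\qquad(2p-1,\,2p-1).$$
Its underlying permutation is a transposition, so its closure has three components.

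In proposition 2.3, we distinguish the cases $2\notin I$ and $2\in I$. In the first case, the outer columns are unconstrained, and each contributes $F_{4p-1}$ by (2). In the second case, each contributes its weight $w^\circ=F_{2p}^2$. The middle column has weights $w_2^\circ=zF_{2L+1}$ and $w_2^\bullet=F_{2L}$. Thus
$$z^2R(\beta_{p,L})=F_{2L+1}F_{4p-1}^2+z^{-1}F_{2L}F_{2p}^4.\tag{4}$$

**Example 3.0.** For $p=L=1$, formula (4) gives $1+3z^2+4z^4+z^6$. This agrees with the known value for the $D_4$ singularity.

**Theorem 3.1.** *The braid $\beta_{11,14}=\sigma_1^{21}\sigma_3^{21}\sigma_2^{28}\sigma_1^{21}\sigma_3^{21}\sigma_2$ has*
$$c_0=1,\qquad c_1=567,\qquad c_2=326375,$$
*so it violates conjecture 0.1. Moreover, for fixed $L$, the ratio $c_0c_2/c_1^2$ of $\beta_{p,L}$ tends to $(3L+16)/48$ as $p\to\infty$.*

*Proof.* Put $A=\binom{L+1}2$ and $B=\binom{2p}2$. By (1), the second summand of (4) is $Lp^4z^4+O(z^6)$. Hence $c_0=1$, $c_1=A+2B$ and
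$$c_2=\binom{L+2}4+2AB+B^2+2\binom{2p+1}4+Lp^4.$$

For $p=11$ and $L=14$, we have $A=105$ and $B=231$. So $c_1=567$ and
$$c_2=1820+48510+53361+17710+204974=326375,$$
whereas $c_1^2=321489$.

For fixed $L$ and $p\to\infty$, we have $c_1\sim4p^2$ and $c_2\sim(L+\tfrac{16}3)p^4$. This gives the limit. $\square$

## 4 Knots and repeated failures

To pass from links to knots, we add three columns on either side of $\beta_{p,L}$. They join the components, and we choose their lengths so that they do not change the limiting shape of $R$.

**Definition 4.1.** For positive integers $k$ and $L$, let $a=2k^3-1$ and $b=2k^2-1$. We define $\kappa_{k,L}$ to be the braid on ten strands with the nine columns
$$(b,b),\ (1,1),\ (b,b),\ (a,a),\ (2L,1),\ (a,a),\ (b,b),\ (1,1),\ (b,b).$$

All exponents are odd except for $2L$. Reading the four factors of definition 2.2 from left to right, the underlying permutation is
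$$1\mapsto5\mapsto2\mapsto3\mapsto7\mapsto10\mapsto6\mapsto9\mapsto8\mapsto4\mapsto1.$$
So the closure of $\kappa_{k,L}$ is a knot.

In the following, we substitute $z=y/k^3$ and take limits coefficient by coefficient in the ring of formal power series in $y$. Such limits are compatible with sums and products.

**Lemma 4.2.** *For fixed $L$ and $k\to\infty$,*
$$k^{-16}R(\kappa_{k,L})\longrightarrow g_L(y):=\cosh^2(2y)+L\sinh^4(y).$$

*Proof.* From (1), we read off the limits
$$F_{a+1}\to\sinh y,\qquad F_a\to\cosh y,\qquad kF_{b+1}\to y,\qquad F_b\to1,$$
as well as $F_{2L+1}\to1$ and $z^{-1}F_{2L}\to L$.

Let $U$ be the sum from proposition 2.3 for the first three columns. Let $U'$ be the part of this sum over subsets that do not contain $3$. The subset $\{2\}$ contributes $F_{b+1}^4$ to both $U$ and $U'$, since $w_2^\bullet=1$. Every other admissible subset contributes $w_2^\circ=z^2=k^{-6}y^2$ times a convergent factor. Therefore
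$$k^4U\to y^4\qquad\text{and}\qquad k^4U'\to y^4.$$

Now include the fourth column. The sum over admissible subsets of $\{1,2,3,4\}$ which do not contain $4$ is $Y=F_{a+1}^2U$. The sum over all admissible subsets is $X=F_{a+1}^2U+F_a^2U'$. Hence
$$k^4Y\to y^4\sinh^2y\qquad\text{and}\qquad k^4X\to y^4(\sinh^2y+\cosh^2y)=y^4\cosh(2y).$$

The last four columns repeat the first four in reverse order. So distinguishing the cases $5\notin I$ and $5\in I$ in proposition 2.3 gives
$$z^8R(\kappa_{k,L})=F_{2L+1}X^2+z^{-1}F_{2L}Y^2.$$
After multiplication by $k^8$, the right-hand side tends to $y^8g_L(y)$, and the left-hand side equals $y^8k^{-16}R(\kappa_{k,L})$. $\square$

**Theorem 4.3.** *Let $r,j\ge1$ and $C>0$. If $L$ is sufficiently large, and $k$ is sufficiently large depending on $L$, then the connected sum of $j$ copies of the closure of $\kappa_{k,L}$ and $r-1$ positive Hopf links satisfies*
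$$c_{h-1}c_{h+1}>C\cdot c_h^2>0\qquad\text{for }h=1,3,\dots,2j-1.$$
*This link has $r$ components and is the closure of a positive braid.*

*Proof.* A connected sum of positive braid closures is a positive braid closure, as one sees by letting consecutive braids share one strand. By observation 1.2 and lemma 2.1,
$$\sum_hc_hz^{2h}=R(\kappa_{k,L})^j\,(1+z^2)^{r-1}.$$
Let $\gamma_h(L)$ be the coefficient of $y^{2h}$ in $g_L^j$. By lemma 4.2, $k^{-16j-6h}c_h\to\gamma_h(L)$ as $k\to\infty$.

Next, we expand
$$g_L^j=\sum_{l=0}^j\binom jl L^l\sinh^{4l}(y)\cosh^{2(j-l)}(2y).$$
The $l$th summand is a series in $y^2$ which starts at $y^{4l}$ and has strictly positive coefficients from there on. So for $0\le h\le2j$, the coefficient $\gamma_h(L)$ is a polynomial in $L$ of degree $\lfloor h/2\rfloor$ with positive coefficients. In particular, it is positive, and the powers of $k$ cancel to give
$$\frac{c_{h-1}c_{h+1}}{c_h^2}\longrightarrow\frac{\gamma_{h-1}(L)\,\gamma_{h+1}(L)}{\gamma_h(L)^2}\qquad\text{for }1\le h\le2j-1.$$

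For odd $h=2l+1$, the numerator on the right has degree $2l+1$ in $L$, while the denominator has degree $2l$. Choose $L$ so large that the quotient exceeds $C$ for all odd $h\le2j-1$. Then choose $k$ large. $\square$

**Remark 4.4.** For $r=j=1$, the limit at $h=1$ is again $(3L+16)/48$. So the closure of $\kappa_{k,11}$ is a positive braid knot which violates conjecture 0.1 for all sufficiently large $k$.

## References

[Gae] C. Gaetz, *A counterexample to a log-concavity conjecture of Brenti*, arXiv:2608.13836.

[GL] P. Galashin and T. Lam, *Plabic links, quivers, and skein relations*, Algebr. Comb. 7 (2024).

[HL] O. J. Heilmann and E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972).

[Ito] T. Ito, *A note on HOMFLY polynomial of positive braid links*, Internat. J. Math. 33 (2022).

[KL] O. Kadrawi and V. E. Levit, *The independence polynomial of trees is not always log-concave starting from order 26*, Ars Math. Contemp. (2025).

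[LS] T. Lam and D. E. Speyer, *Cohomology of cluster varieties II: acyclic case*, J. Lond. Math. Soc. 108 (2023).

[LM] W. B. R. Lickorish and K. C. Millett, *A polynomial invariant of oriented links*, Topology 26 (1987).

[Mau] D. Maulik, *Stable pairs and the HOMFLY polynomial*, Invent. Math. 204 (2016).

[Mor] H. R. Morton, *Seifert circles and knot polynomials*, Math. Proc. Cambridge Philos. Soc. 99 (1986).

[Rut] D. Rutherford, *The Thurston–Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond*, Int. Math. Res. Not. (2006).

[She] V. Shende, *Hilbert schemes of points on a locally planar curve and the Severi strata of its versal deformation*, Compos. Math. 148 (2012).

[Sto] A. Stoimenow, *Newton-like polynomials of links*, Enseign. Math. 51 (2005).

[SXY] T. Su, B. Xie and C. Yu, *Log-concavity from enumerative geometry of planar curve singularities*, arXiv:2603.27888.

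[Zib] C. Zibrowius, *Kauffman states and Heegaard diagrams for tangles*, arXiv:1601.04915.
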